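\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\pr}{\mathop{\rm pr}\nolimits}
\newcommand{\ev}{\mathop{\rm ev}\nolimits}
\newcommand{\Alt}{\mathop{\rm Alt}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\SO}{{\rm SO}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\sfS}{{\mathsf{S}}}
\newcommand{\dbar}{{\bar\partial}}

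\begin{document}
\baselineskip=16pt
\parskip=5pt

\title[Cusp forms and Gromov--Witten cycles of K3 surfaces]
{Cusp forms and Gromov--Witten cycles of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced Gromov--Witten classes of a K3 surface in primitive curve classes are tautological in cohomology. We prove that the underlying algebraic correspondence is not. For a very general polarized K3 surface $S$ of any degree, and all $g\geq1$ and $n\geq15$, the Gromov--Witten cycle on $\Mbar_{g,n}\times S^n$ is not rationally equivalent to a sum of exterior products. The obstruction comes from modular forms. Over the moduli space of K3 surfaces, the correspondence embeds the Hodge structures of the cusp forms of weights $16$, $18$ and $20$ in cohomology with local coefficients. In weight $12$ the same map vanishes, and its vanishing yields a new proof of the Yau--Zaslow formula.
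\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Gromov--Witten cycles}
Let $S$ be a complex K3 surface with a primitive polarization $\beta$ of degree
\[\langle\beta,\beta\rangle=2\ell>0\,.\]
The moduli space of stable maps $\Mbar_{g,n}(S,\beta)$ has a reduced virtual class, a stabilization map $\pi$ to $\Mbar_{g,n}$ and an evaluation map $\ev$ to $S^n$. Together they define the \textit{Gromov--Witten cycle}\footnote{Chow groups have rational coefficients.}
\[\Gamma^S_{g,n}=(\pi\times\ev)_*[\Mbar_{g,n}(S,\beta)]^{red}\in A_{g+n}(\Mbar_{g,n}\times S^n)\,.\]
Both factors carry tautological rings $R^*$. For $\Mbar_{g,n}$ see~\cite{FP05}; for $S^n$ the generators are the diagonals and the pullbacks of $\beta$. Building on~\cite{MPT10}, Buelles~\cite{Bu19} proved that in cohomology $\Gamma^S_{g,n}$ carries each tautological ring into the other. For $n\leq 20$ every monodromy invariant class on $S^n$ is tautological, so his results give
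\begin{equation}\label{eq:taut}
[\Gamma^S_{g,n}]\in R^*(\Mbar_{g,n})\otimes R^*(S^n)\subset H^*(\Mbar_{g,n}\times S^n)\,.
\end{equation}

What happens for algebraic cycles was left open in~\cite{Bu19}. The evidence suggests that nothing changes. Pandharipande--Yin~\cite{PY20} conjecture that the push-forward of $\Gamma^S_{g,n}$ to $S^n$ lies in the Beauville--Voisin ring. Pandharipande--Schmitt~\cite{PS20} show that nonsingular curves on $S$ define tautological $0$-cycles on the moduli space of curves. Maulik--Ranganathan~\cite{MR25} prove that the ordinary Gromov--Witten cycles of complete intersections, with ambient insertions, are tautological in Chow.

We show that \eqref{eq:taut} has no lift to Chow groups, even if arbitrary cycles are allowed on the two factors.

\begin{thm}\label{thm:1}
Let $(S,\beta)$ be a very general polarized K3 surface of degree $2\ell>0$. For all $g\geq1$ and $n\geq15$, the cycle $\Gamma^S_{g,n}$ is not in the image of
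\[A_*(\Mbar_{g,n})\otimes A_*(S^n)\to A_*(\Mbar_{g,n}\times S^n)\,.\]
\end{thm}

\subsection{Cusp forms}\label{subsec:intro cusp}
The obstruction becomes cohomological when $S$ moves. Let $\mu\colon\CX\to T$ be a family of polarized K3 surfaces of degree $2\ell$ over a nonsingular variety, with fiber powers $\CX^n$ and local system
\[\BH=R^2\mu_*\BQ\,.\]
We call the family \textit{dominant} if $T$ dominates the moduli space. Stable maps to the fibers define a cycle $\Gamma^\CX_{g,n}$ on $\Mbar_{g,n}\times\CX^n$.

Let $k=n+1$ be even. The alternating part
\[\sfS_k\subset H^{n}(\Mbar_{1,n},\BQ)\]
is the Hodge structure attached to the cusp forms of weight $k$ for ${\rm SL}_2(\BZ)$, see~\cite{CF06}. The cycle $\Gamma^\CX_{1,n}$ maps it to the alternating part of $H^{3n-2}(\CX^n,\BQ)$. Projecting to the middle cohomology of each factor, by the algebraic projector recalled in Section~\ref{subsec:criteria}, we obtain
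\[\Theta_k\colon\sfS_k\to H^{k-3}\big(T,\Lambda^{k-1}\BH\big)\,.\]

\begin{thm}\label{thm:2}
Let $\CX\to T$ be a dominant family of degree $2\ell>0$.
\begin{enumerate}
\item[(i)] The map $\Theta_k$ is injective for $k=16,18,20$.
\item[(ii)] The map $\Theta_{12}$ is zero.
\item[(iii)] For all $g\geq1$ and $n\geq15$, the class of $\Gamma^\CX_{g,n}$ has a non-zero K\"unneth component in $H^{odd}(\Mbar_{g,n})\otimes H^{odd}(\CX^n)$.
\end{enumerate}
\end{thm}

By (iii), the Gromov--Witten classes of the universal K3 surface are not tautological over any non-empty open subset of the moduli space. By (i), the three modular Hodge structures $\sfS_{16},\sfS_{18},\sfS_{20}$ occur, up to Tate twist, in the cohomology of the moduli space of every degree, and the embeddings are induced by algebraic cycles.\footnote{We expect the images to belong to lifts of Ikeda type on $\SO(2,19)$, with Arthur parameter $\pi_f[23-k]\oplus[2k-26]$. This is neither proved nor used here.}

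Only one weight is missing from Theorem~\ref{thm:2}. The source of $\Theta_k$ vanishes for $k<12$ and $k=14$, and the target vanishes for $k\geq24$ because $\BH$ has rank $22$. We do not determine $\Theta_{22}$.

\subsection{The Yau--Zaslow formula}
Let $N_h$ be the reduced genus $0$ invariant of a primitive class of square $2h-2$. Both theorems rest on the following criterion.

\begin{prop}\label{prop:key}
Let $f=\sum_{d\geq1}c_dq^d$ be the normalized cusp form of weight $k\in\{12,16,18,20\}$. If the coefficient of $q^\ell$ in
\[f(q)\cdot\sum_{h\geq0}N_hq^{h-1}\]
is non-zero, then the infinitesimal invariant $\delta(f)$ of Section~\ref{subsec:delta} is non-zero for every dominant family of degree $2\ell$.
\end{prop}

The proof does not use the values of the $N_h$. On the other hand, Theorem~\ref{thm:2}(ii) follows from a vanishing theorem for arithmetic groups. Comparing the two for the discriminant $f=\Delta$, we recover the formula of Yau--Zaslow~\cite{YZ96}, first proved in~\cite{Be99,BL00}.

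\begin{cor}\label{cor:YZ}
We have $\sum_{h\geq0}N_hq^{h-1}=1/\Delta(q)$.
\end{cor}

Here $\Delta$ arises as the holomorphic $11$-form on $\Mbar_{1,11}$, and its product expansion plays no role. In the other three weights, the series of Proposition~\ref{prop:key} become the Eisenstein series $E_4$, $E_6$ and $E_8$.

\subsection{Related work}
The odd cohomology of $\Mbar_{1,11}$ was used to detect non-tautological cycles by Graber--Pandharipande~\cite{GP03}. Our invariant is of the kind developed by Griffiths, Green and Voisin, see~\cite{GG03,Vo03}. The description of stable maps to elliptic K3 surfaces follows Bryan--Leung~\cite{BL00}. Besser~\cite{Bes98} used elliptic fibrations on Kummer surfaces over Shimura curves to construct correspondences for modular forms of weight $4$. The link between the ramification of the $j$-map and the infinitesimal Hodge theory of an elliptic surface is central to~\cite{SB23}. Expectations on the automorphic nature of the theory of the universal K3 surface are discussed in~\cite{Ob26}.

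We do not settle the question, raised in~\cite{FP05} and again in~\cite{Bu19}, whether the Gromov--Witten classes of every \textit{fixed} variety are tautological in cohomology. Nor does Theorem~\ref{thm:1} contradict the conjectures of~\cite{PY20}. It concerns the whole correspondence, and does not decide whether tautological cycles are sent to tautological cycles.

\subsection{Outline}
In Section~\ref{sec:forms} we attach to a cusp form $f$ a vector-valued holomorphic form $\delta(f)$ on $T$. Being holomorphic, it can be tested at a single K3 surface. In Section~\ref{sec:elliptic} we specialize to elliptic K3 surfaces, where the virtual class acts through Hecke operators. In Section~\ref{sec:residue} we choose a surface whose $j$-map has a point of ramification index $k-2$, and reduce $\delta(f)$ to one residue at that point. The proofs are assembled in Section~\ref{sec:proofs}.

\section{Holomorphic forms}\label{sec:forms}

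\subsection{Conventions}
In Sections~\ref{sec:forms}--\ref{sec:residue}, the weight $k$ is even and
\[n=k-1\,,\qquad m=k-2\,.\]
We also allow quasi-polarized families $\mu\colon\CX\to T$, in which case $\CX$ may be an algebraic space. The reduced class of such a family is discussed in~\cite[Sec.~2]{PY20}. It has relative dimension $g+n$, commutes with base change, and is pulled back along the maps forgetting markings. Coherent cohomology is taken in the analytic topology.

Write a point of $M_{1,n}$ as $(\BC/(\BZ+\tau\BZ),z_1,\ldots,z_n)$. For a cusp form $f$ of weight $k$, the form
\[\omega_f=f(\tau)\,d\tau\wedge(dz_1-dz_n)\wedge\ldots\wedge(dz_m-dz_n)\]
extends to a holomorphic form of top degree on $\Mbar_{1,n}$, which is alternating in the markings. These forms and their conjugates span $\sfS_k\otimes\BC$, see~\cite{CF06,FP13}.

For a cycle $Z$ on $\Mbar_{1,n}\times\CX^r$, let $Z_*\omega_f$ be the Dolbeault class on $\CX^r$ of the current
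\[\eta\mapsto\int_Z\omega_f\wedge\eta\,.\]
This is the action of the class of $Z$ in Hodge cohomology. It depends only on the rational equivalence class of $Z$, and is compatible with base change and with composition of correspondences. For integral $Z$ we have two vanishing rules:
\begin{enumerate}
\item[(V1)] If $Z$ does not dominate $\Mbar_{1,n}$, then $Z_*\omega_f=0$.
\item[(V2)] If $Z$ is not generically finite over its image in $\CX^r$, then $Z_*\omega_f=0$.
\end{enumerate}
In the first case $\omega_f$ vanishes on $Z$. In the second case every test form $\eta$ of antiholomorphic degree $\dim Z$ vanishes on $Z$.

\subsection{The infinitesimal invariant}\label{subsec:delta}
Consider the class
\[\theta(f)=(\Gamma^\CX_{1,n})_*\,\omega_f\in H^{n-1}\big(\CX^n,\Omega^{2n-1}_{\CX^n}\big)\,.\]
It is alternating, since $\Gamma^\CX_{1,n}$ is symmetric. We write $\mu$ also for $\CX^n\to T$, and filter
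\[L^j=\mu^*\Omega^j_T\wedge\Omega^{2n-1-j}_{\CX^n}\subset L^0=\Omega^{2n-1}_{\CX^n}\,.\]
Let $\CH=\bigoplus R^b\mu_*\Omega^a_{\CX/T}$ be the bigraded Hodge bundle of $\CX\to T$, and let $\CH^2$ be its part of degree $2$. By the K\"unneth formula,
\[\big(R^b\mu_*(L^j/L^{j+1})\big)^{alt}=\Omega^j_T\otimes(\Lambda^n\CH)^{2n-1-j,\,b}\,.\]
The only summand of $\CH$ with $a>b$ is the line bundle of type $(2,0)$. Hence all types $(a,b)$ in $\Lambda^n\CH$ satisfy $a-b\leq2$, and the displayed sheaf vanishes for $j<n-2$ and $b\leq n-1$. Therefore
\[(R^{n-1}\mu_*L^{n-2})^{alt}\cong(R^{n-1}\mu_*L^0)^{alt}\,.\]
We lift $\theta(f)$ along this isomorphism, pass to $L^{n-2}/L^{n-1}$, and project from $\Lambda^n\CH$ to $\Lambda^n\CH^2$. The result is a holomorphic section
\[\delta(f)\in H^0\big(T,\Omega_T^{n-2}\otimes(\Lambda^n\CH^2)^{n+1,n-1}\big)\,,\]
whose formation commutes with base change.

Suppose that $\dim T=n-2$, and let $S$ be the fiber over $o\in T$. Let
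\[\zeta\in H^{n+1}\big(S^n,\Omega^{n-1}_{\CX^n}|_{S^n}\big)\]
be a class whose image $\bar\zeta$ in $H^{n+1}(S^n,\Omega^{n-1}_{S^n})$ lies in $H^2(S)^{\otimes n}$. The product with a section of $L^{n-2}$ depends only on the relative part of a form, so
\begin{equation}\label{eq:pairing}
\int_{S^n}\theta(f)\cup\zeta=\pm\big\langle\delta(f)_o,\bar\zeta\,\big\rangle\in\Omega^{n-2}_{T}|_o\,.
\end{equation}

\subsection{Two criteria}\label{subsec:criteria}
Let $\pt\in A^2(\CX)$ have degree one on the fibers, for example $\frac1{24}c_2(T_\mu)$. After subtracting $\frac12\mu^*\mu_*(\pt^2)$ we have $\mu_*(\pt^2)=0$. Then
\[\mathsf{e}=[\text{diagonal}]-\pr_1^*\pt-\pr_2^*\pt\in A^2(\CX^2)\]
is an idempotent relative correspondence which cuts out $\BH[-2]$ in $R\mu_*\BQ$. By definition, $\Theta_k$ is the action of $\mathsf{e}^{\otimes n}\circ\Gamma^\CX_{1,n}$.

\begin{lemma}\label{lemma:criteria}
Let $\CX\to T$ be a polarized family with $\delta(f)\neq0$. Then:
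\begin{enumerate}
\item[(i)] $\Theta_k(\omega_f)\neq0$,
\item[(ii)] for a very general fiber $S$, the cycle $\Gamma^S_{1,n}$ is not a sum of exterior products.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $Z=\mathsf{e}^{\otimes n}\circ\Gamma^\CX_{1,n}$. Relative correspondences respect the filtration $L$ and act fiberwise on its graded pieces. The invariant of $Z_*\omega_f$ is thus again $\delta(f)$, and $Z_*\omega_f\neq0$.

Choose a nonsingular compactification $V$ of $\CX^n$ with normal crossing boundary $\partial V$, and extend $Z$ to $\Mbar_{1,n}\times V$. The extension sends $\omega_f$ to a class of type $(2n-1,n-1)$ on $V$. By~\cite{De71}, the map
\[\BH^{3n-2}\big(V,\Omega_V^{\geq2n-1}(\log\partial V)\big)\to H^{3n-2}(\CX^n,\BC)\]
is injective. If $\Theta_k(\omega_f)$ were zero, our class would vanish in the hypercohomology group on the left. Its image $Z_*\omega_f$ in Dolbeault cohomology would vanish as well.

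(ii) The family is defined over a countable algebraically closed field. Let $S$ be a fiber over the generic point of this model, and suppose that $\Gamma^S_{1,n}$ is a sum of exterior products. The cycles and rational equivalences involved are defined over a finitely generated extension of the function field. Spreading out, we find a nonsingular affine variety $T'$ dominating $T$, over which
\[\Gamma^{\CX'}_{1,n}=\sum_i\alpha_i\cdot v_i\,,\qquad\alpha_i\in A^{r_i}(\Mbar_{1,n}\times T')\,,\quad v_i\in A^*(\CX'^{\,n})\,.\]
Hence
\[\theta(f)=\sum_i\mu^*(\alpha_{i*}\omega_f)\cup[v_i]\,,\qquad\alpha_{i*}\omega_f\in H^{r_i-n}(T',\Omega_{T'}^{r_i})\,.\]
Since $T'$ is affine, only terms with $r_i=n$ survive. So $\theta(f)$ comes from $L^n$, and $\delta(f)$ vanishes on $T'$. As $T'\to T$ is generically smooth, $\delta(f)$ vanishes on $T$, a contradiction.
\end{proof}

\section{Elliptic K3 surfaces}\label{sec:elliptic}

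\subsection{Hecke operators}
In this section $\CX\to T$ is a family of Weierstrass surfaces
\begin{equation}\label{eq:weierstrass}
y^2=x^3+P(t)x+Q(t)\,,
\end{equation}
where $P$ and $Q$ are binary forms of degrees $8$ and $12$ and $4P^3+27Q^2$ has $24$ simple zeros. Each member is a K3 surface with an elliptic fibration $p\colon S\to\BP^1$ whose fibers are integral. Let $B$ be the zero section, let $F$ be the fiber class, and put
\[\beta_h=B+hF\,.\]
For $h=\ell+1\geq2$ this is a quasi-polarization of degree $2\ell$. Since $p_*\CO(B)=\CO$, every effective divisor of class $\beta_h$ is the sum of $B$ and $h$ fibers.

Any $m$ general points on a nonsingular fiber of $p$, together with the origin as $n$-th marking, define a point of $M_{1,n}$. Let
\[W\subset\Mbar_{1,n}\times\CX^m\]
be the closure of the graph of this map, and let $\pr\colon\CX^n\to\CX^m$ forget the last factor.

\begin{prop}\label{prop:hecke}
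Let $f=\sum c_dq^d$ be a normalized cuspidal eigenform of weight $k$. For the curve class $\beta_h$ we have
\[\pr_*\big(\theta(f)\cup\pr_n^*F\big)=\Big(\sum_{d=1}^hc_dN_{h-d}\Big)\cdot W_*\omega_f\,.\]
\end{prop}

\subsection{The virtual class}
Let $\CU\subset\Mbar_{1,0}(\CX/T,\beta_h)$ be the open substack of maps whose image is not contained in the union of $B$ and the singular fibers.

Let $\varphi\colon C\to S$ be a point of $\CU$. One component $E\subset C$ is nonsingular of genus one and covers a nonsingular fiber with some degree $1\leq d\leq h$. The rest of $C$ consists of rational trees attached to $E$. The image of each tree is a connected union of rational curves meeting $\varphi(E)$, so it contains $B$. As $B$ has multiplicity one, there is a single tree:
\[C=C_0\cup_xE\,.\]
The node $x$ lies on the component of $C_0$ which maps isomorphically to $B$, and $\varphi|_{C_0}$ is a point of
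\[M_{h-d}=\Mbar_{0,0}(\CX/T,\beta_{h-d})\,.\]
Let $\CI_d$ parametrize the isogenies of degree $d$ onto nonsingular fibers. It is finite \'etale over an open subset of $\BP^1\times T$. On the level of points, $\CU$ is the disjoint union of the loci
\[\CU_d=\CI_d\times_TM_{h-d}\,.\]

\begin{lemma}\label{lemma:vir}
The reduced class of $\CU_d$ pushes forward to $N_{h-d}[\CI_d]$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that no deformation of $\varphi$ smooths the node $x$. Over a local Artin ring $(R,\mathfrak m)$, write the node as $ab=\nu$, where $a$ is a coordinate on $C_0$ and $b$ is a coordinate on $E$. If $\nu\neq0$, we may replace $R$ by $R/\nu\mathfrak m$.

A local coordinate on $\BP^1$ pulls back to a function $t$ on a neighborhood of $E$. In its expansion at the node, the coefficient of $a$ is a unit. Modulo $\nu$, the function $t$ is constant on the complete curve $E$. On $E\setminus\{x\}$ it is therefore a constant plus $\nu u$, where $u$ is a regular function on the undeformed curve $E\setminus\{x\}$. Substituting $a=\nu/b$ shows that $u$ has a simple pole at $x$. This is impossible in genus one.

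Hence the curve splits in every family. The composition $E\to\BP^1$ is constant in families, and pointed \'etale covers deform uniquely. It follows that
\[\CU_d\to\BP^1\times M_{h-d}\,,\qquad\varphi\mapsto\big(p\varphi(x),\varphi|_{C_0}\big)\]
is \'etale.

\noindent{\bf Step 2.} We compare the virtual tangent bundles in $K$-theory. Let $T_0$ and $T_1$ be the tangent lines at $x$ to $C_0$ and $E$. The line $T_0$ is the pullback of $T_{\BP^1}$, and $H^1(E,\CO_E)=T_1$.

Passing from $C_0$ to $C$ adds
\[T_0+T_1^{\otimes2}+T_0\otimes T_1\]
to the tangent complex of the stack of prestable curves. The terms come from moving $x$ on $C_0$, deforming $(E,x)$, and smoothing the node. The bundle $\varphi^*T_S|_E$ is an extension of the constant bundle $T_0$ by the constant bundle $T_1$. So the complex $R\Gamma(\varphi^*T_S)$ changes by
\[R\Gamma\big(E,\varphi^*T_S(-x)\big)=-(T_0+T_1)\otimes T_1\,.\]
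The total change is $T_0$. Passing to the reduced theory removes the same line $H^2(S,\CO_S)$ from both obstruction spaces.

The reduced obstruction theory of $\CU_d$ thus has the same $K$-theory class as the one pulled back from $\BP^1\times M_{h-d}$. By Siebert's formula~\cite[Thm.~4.6]{Si04}, a virtual class depends only on the space and on this $K$-theory class.\footnote{The formula is stated for quasi-projective schemes. Its proof needs a closed embedding in a nonsingular space and a global resolution of the obstruction theory. Both exist for stacks of stable maps to projective families, see~\cite[App.~A and B]{GP99}.} Hence $[\CU_d]^{red}$ is the flat pullback of $[M_{h-d}]^{red}$. The latter pushes forward to $N_{h-d}[T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hecke}]
The left side is the action on $\omega_f$ of the cycle
\[\ev_n^*F\cap[\Mbar_{1,n}(\CX/T,\beta_h)]^{red}\,,\]
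pushed forward to $\Mbar_{1,n}\times\CX^m$. This cycle has dimension $\dim T+m+1$. Represent the reduced class of $\Mbar_{1,0}(\CX/T,\beta_h)$ by a linear combination of integral substacks $Z$. We compute the contribution of the flat pullback of each $Z$.

If $Z$ does not meet $\CU$, all markings map to $B$ or to the singular fibers. The image in $\CX^m$ has dimension at most $\dim T+m$, and there is no contribution by (V2).

Let $Z$ meet $\CU_d$. Represent $F$ by the fiber over a general $t_1\in\BP^1$. Its preimage in the universal curve over $Z$ has one component dominating $Z$. This is the section given by the point of $C_0$ over $t_1$, with multiplicity one. Along the other components the last marking moves while the stable map stays fixed, so they contribute nothing by (V2). We may therefore place the last marking on $C_0$.

If a second marking lies on $C_0$, the stabilized curve is singular and (V1) applies. What remains is the component where the first $m$ markings lie on $E$. Stabilization moves the last marking to the origin $x\in E$. The contribution depends only on the push-forward of $Z\cap\CU_d$ to $\CI_d$. By Lemma~\ref{lemma:vir}, the total for $\CU_d$ is $N_{h-d}$ times the trace of $\omega_f$ under the $m$-th powers of all isogenies of degree $d$.

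The isogenies of degree $d$ onto $\BC/(\BZ+\tau\BZ)$ are
\[\BC/(\BZ+\tau'\BZ)\to\BC/(\BZ+\tau\BZ)\,,\qquad z=ez'\,,\qquad\tau'=\frac{a\tau+b}{e}\,,\]
with $ae=d$ and $0\leq b<e$. The $m$-th power has degree $d^m$, and
\[d\tau'\wedge dz_1'\wedge\ldots\wedge dz_m'=d\,e^{-k}\;d\tau\wedge dz_1\wedge\ldots\wedge dz_m\,.\]
The trace is thus the form attached to
\[d^{k-1}\sum_{a,b,e}e^{-k}f\Big(\frac{a\tau+b}{e}\Big)=c_df\,.\qedhere\]
\end{proof}

\section{A residue}\label{sec:residue}

\subsection{A special surface}
Let $k\in\{12,16,18,20\}$, so that $m\in\{10,14,16,18\}$. Near a nonsingular fiber, the fibers of a family~\eqref{eq:weierstrass} are uniformized as $\BC/(\BZ+\tau\BZ)$, where $\tau=\tau(t,w)$ is holomorphic in $t\in\BP^1$ and $w\in T$.

\begin{lemma}\label{lemma:special}
There is a family \eqref{eq:weierstrass} over a nonsingular base $T$ of dimension $m-1$, and a point $o\in T$, such that the fiber over $(t,w)=(0,o)$ is nonsingular and:
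\begin{enumerate}
\item[(a)] $f(\tau(0,o))\neq0$,
\item[(b)] $\tau_t=\partial_t\tau(t,o)$ vanishes to order exactly $m-1$ at $t=0$,
\item[(c)] $\xi\mapsto\partial_\xi\tau(t,o)$ is an isomorphism from the tangent space of $T$ at $o$ to $\BC\{t\}/(t^{m-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=1+u$ and
\begin{align*}
u&=t^{m/2}+t^8\,,&Q_0&=1+\tfrac32u&&\text{if }m\leq16\,,\\
u&=t^6\,,&Q_0&=1+\tfrac32u+\tfrac38u^2&&\text{if }m=18\,.
\end{align*}
Then $P^3-Q_0^2$ equals $\frac34u^2+u^3$ in the first case and $-\frac18u^3-\frac9{64}u^4$ in the second. It vanishes to order exactly $m$ at $t=0$.

As binary forms of degrees $8$ and $12$, the forms $P$ and $Q_0$ have no common zero. Indeed, $Q_0\neq0$ when $u=-1$, and one of the two polynomials has full degree. So $P^3/Q_0^2$ is a map of degree $24$. For $Q=\lambda Q_0$ with $\lambda$ general, the discriminant has $24$ simple zeros and the fiber over $0$ has general $j$-invariant. This gives (a). It also shows that $\tau$ is locally an invertible function of $J=P^3/Q^2$, which gives (b).

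Under a first order variation $(\dot P,\dot Q)$, the function $\log J$ changes by
\[\frac{3Q\dot P-2P\dot Q}{PQ}\,.\]
Since $P$ and $Q$ are coprime, the numerator defines a linear map $\BC^{22}\to\BC^{21}$ with one-dimensional kernel. It therefore takes every polynomial of degree at most $20$ as a value. The variations of $\tau$ thus surject onto $\BC\{t\}/(t^{m-1})$. For (c), take $T$ open in a general affine subspace of dimension $m-1$ through $(P,Q)$.
\end{proof}

\subsection{Test forms}
Fix this family, and let $S$ be the fiber over $o$.

\begin{prop}\label{prop:residue}
There is a class $\eta\in H^{m+1}(S^m,\Omega^{m-1}_{\CX^m}|_{S^m})$, whose image in the cohomology of $S^m$ lies in $H^2(S)^{\otimes m}$, such that
\[\int_{S^m}W_*\omega_f\cup\eta\neq0\,.\]
\end{prop}

\begin{proof}
Put $\CF=\Omega^1_\CX|_S$. For $V\subset\BP^1$ write $S_V=p^{-1}(V)$, and let $S_0$ be the fiber over $t=0$. Let $D$ be a small disc around $0$, over which the fibers are nonsingular and $\tau_t$ has no other zero. By Lemma~\ref{lemma:special}(b) and (c), there are coordinates $w_0,\ldots,w_{m-2}$ at $o$ for which
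\begin{equation}\label{eq:uj}
u_j=\frac{\partial_{w_j}\tau(t,o)}{\tau_t}=t^{\,j-m+1}+(\text{holomorphic on }D)\,.
\end{equation}

\noindent{\bf Step 1.} We choose $(0,1)$-forms with poles along $S_0$. For Stein open sets $V$ we have
\[H^1(S_V,\CO)=H^0(V,R^1p_*\CO_S)\,,\qquad R^1p_*\CO_S\cong\CO_{\BP^1}(-2)\,.\]
Let $e$ be an algebraic generator of $R^1p_*\CO_S$ over $\{t\neq\infty\}$. Then $t^{-r}e$ is regular at infinity for $r\geq2$. Choose $\dbar$-closed $(0,1)$-forms
\[a\ \text{ on }S_D\,,\qquad a_r\ \text{ on }S\setminus S_0\quad(r\geq2)\,,\]
representing $e$ and $t^{-r}e$.

There is no such form for $r=1$. Instead, let $\rho$ be a smooth function with compact support in $D$, equal to $1$ on a smaller disc $D_0$, and put
\[a_1=\rho\,t^{-1}a\,,\qquad\sigma=\dbar a_1=t^{-1}\,\dbar\rho\wedge a\,.\]
The form $\sigma$ extends by zero to a smooth $(0,2)$-form on $S$. Its support is a compact subset of $S_{D\setminus D_0}$.

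\noindent{\bf Step 2.} We use the Kodaira--Spencer relation. Let $\mathsf y={\rm Im}\,z/{\rm Im}\,\tau$. The forms $\dbar\mathsf y$ and $dz-\mathsf y\,d\tau$ are invariant under the lattice, and
\[\dbar(dz-\mathsf y\,d\tau)=d\tau\wedge\dbar\mathsf y\,.\]
The class of $\dbar\mathsf y$ generates $R^1p_*\CO_S$ over $D$. Hence $d\tau\wedge a$ is zero in $H^1(S_D,\CF)$. Dividing by $\tau_t$ over the punctured disc $D^*$, we get
\begin{equation}\label{eq:KS}
\Big[\Big(dt+\sum_ju_j\,dw_j\Big)\wedge a\Big]=0\in H^1(S_{D^*},\CF)\,.
\end{equation}

\noindent{\bf Step 3.} We construct $\CF$-valued $(0,1)$-forms $v_0,\ldots,v_{m-2}$ on $S$. By \eqref{eq:uj}, the polar part of $t^iu_j$ is $t^{i+j-m+1}$ if $i+j\leq m-2$, and zero otherwise. Let $H_{ij}$ be the holomorphic part. Define
\begin{align*}
\alpha_i&=-\Big(t^i\,dt+\sum_jH_{ij}\,dw_j\Big)\wedge a&&\text{on }S_D\,,\\
\gamma_i&=\sum_{j=0}^{m-2-i}dw_j\wedge a_{m-1-i-j}&&\text{on }S\setminus S_0\,.
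\end{align*}
Over $D_0^*$ both forms are $\dbar$-closed, and they are cohomologous by \eqref{eq:KS}. Write $\gamma_i-\alpha_i=\dbar\xi_i$ there. Let $\chi$ be a smooth function with compact support in $D_0$, equal to $1$ near $0$, and put
\[v_i=\gamma_i-\dbar(\chi\xi_i)\,.\]
This form equals $\alpha_i$ near $S_0$, so it extends smoothly to $S$. It satisfies
\begin{equation}\label{eq:vi}
\dbar v_i=-dw_{m-2-i}\wedge\sigma\,,\qquad v_i=\gamma_i\ \text{ on the support of }\sigma\,.
\end{equation}

Now let $\Alt$ denote the signed sum over all permutations of the factors of $S^m$, and put
\[\eta=\Alt\big(\sigma\boxtimes v_0\boxtimes\ldots\boxtimes v_{m-2}\big)\,.\]
By \eqref{eq:vi}, each term of $\dbar\eta$ is a form $dw_j$ times the antisymmetrization of a product in which $\sigma$ occurs twice. As $\sigma$ has even degree, $\dbar\eta=0$. The images of the $v_i$ in the $(1,1)$-forms on $S$ are $\dbar$-closed, so $\eta$ maps into $H^2(S)^{\otimes m}$.

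\noindent{\bf Step 4.} We evaluate the integral. The form $\eta$ has compact support in the open set where at least one of the $m$ points lies over $D$. On this open set, and for $w$ near $o$, the class $W_*\omega_f$ is the Gysin image of
\[f(\tau)\,d\tau\wedge dz_1\wedge\ldots\wedge dz_m\]
from the $m$-th fiber power of the elliptic fibration. This fiber power is a closed submanifold which is smooth over $T$, so the Gysin map commutes with restriction to $S^m$. Since $\omega_f$ is alternating,
\[\int_{S^m}W_*\omega_f\cup\eta=m!\int_{S_D\times_D\ldots\times_DS_D}\omega_f\wedge\big(\sigma\boxtimes\gamma_0\boxtimes\ldots\boxtimes\gamma_{m-2}\big)\,.\]
The form $\gamma_i$ involves only the $dw_j$ with $j\leq m-2-i$. A non-zero term of the product must therefore take $dw_{m-2-i}\wedge a_1$ from every $\gamma_i$. All $dw_j$ are then present, and $d\tau$ may be replaced by $\tau_t\,dt$.

The fiber integral $I(t)=\int_{p^{-1}(t)}dz\wedge a$ is holomorphic and nowhere zero on $D$. Up to sign, the coefficient of $m!\,dw_0\wedge\ldots\wedge dw_{m-2}$ in our integral is
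\[\int_Df(\tau)\,\tau_t\,I(t)^m\,t^{-m}\,\rho^{m-1}\,dt\wedge\dbar\rho
=\pm\frac{2\pi i}{m}\Res_{t=0}\frac{f(\tau)\,\tau_t\,I(t)^m}{t^m}\,dt\,,\]
by Stokes' theorem. By Lemma~\ref{lemma:special}(a) and (b), the last form has a pole of order exactly one. Its residue is non-zero.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Genus one}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Equip the family of Lemma~\ref{lemma:special} with the quasi-polarization $\beta_h$, where $h=\ell+1$. Its base has dimension $m-1=n-2$. Apply \eqref{eq:pairing} to
\[\zeta=\pr^*\eta\cup\pr_n^*F\,.\]
By Proposition~\ref{prop:hecke},
\[\pm\big\langle\delta(f)_o,\bar\zeta\,\big\rangle=\Big(\sum_{d=1}^hc_dN_{h-d}\Big)\int_{S^m}W_*\omega_f\cup\eta\,.\]
The first factor is the coefficient of $q^\ell$ in the statement. The second is non-zero by Proposition~\ref{prop:residue}.

Since $\delta(f)$ commutes with base change, it is a holomorphic section of a vector bundle on the moduli stack of quasi-polarized K3 surfaces of degree $2\ell$. This stack is nonsingular and irreducible, and we have found a point at which the section is non-zero. It is then non-zero on a dense open subset, and so is its pullback to any dominant family.
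\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(ii)]
The map $\Theta_{12}$ commutes with base change, and finite \'etale pullback is injective on rational cohomology. We may thus assume that $T$ is a component of a fine moduli space of polarized K3 surfaces with level structure. Then $T$ is Zariski open in an arithmetic quotient $Y$ of the symmetric domain of $\SO(2,19)$, see~\cite[Ch.~6]{Hu16}. The local system $\Lambda^{11}\BH$ comes from an algebraic representation of this group. We use three facts.
\begin{enumerate}
\item[(1)] The lowest weight part $W_{31}H^9(T,\Lambda^{11}\BH)$ is the image of the intersection cohomology $IH^9(\overline Y,\Lambda^{11}\BH)$ of the Baily--Borel compactification~\cite{PeS12}.
\item[(2)] This intersection cohomology is the $L^2$-cohomology of $Y$, by~\cite{Lo88,SS90}.
\item[(3)] For $\SO(2,b)$, the $L^2$-cohomology with coefficients in any algebraic representation vanishes in odd degrees below $b/2$. This follows from the classification in~\cite{VZ84}, see~\cite[Prop.~6.2.1]{BL19}.
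\end{enumerate}
As $9<19/2$, the lowest weight part is zero. But $\Theta_{12}$ is induced by an algebraic cycle, so its image in $H^{31}(\CX^{11})$ is pure of weight $31$. Hence $\Theta_{12}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:YZ}]
By Theorem~\ref{thm:2}(ii) and Lemma~\ref{lemma:criteria}(i), we have $\delta(\Delta)=0$ in every degree $2\ell>0$. By Proposition~\ref{prop:key}, the power series $\Delta\cdot\sum N_hq^{h-1}$ is constant. The constant is $N_0=1$, the invariant of a nonsingular rational curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(i)]
The normalized cusp forms of weights $16$, $18$ and $20$ are $\Delta E_4$, $\Delta E_6$ and $\Delta E_8$. By Corollary~\ref{cor:YZ}, the coefficients in Proposition~\ref{prop:key} are
\[240\sum_{d|\ell}d^3\,,\qquad-504\sum_{d|\ell}d^5\,,\qquad480\sum_{d|\ell}d^7\,.\]
None of them vanishes. So $\delta(f)\neq0$, and $\Theta_k\neq0$ by Lemma~\ref{lemma:criteria}(i). The kernel of $\Theta_k$ is a Hodge substructure of $\sfS_k$, which has rank two and odd weight. The kernel is therefore zero.
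\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}(iii)]
For $(g,n)=(1,15)$, take $k=16$ and apply Lemma~\ref{lemma:criteria}(ii) and Theorem~\ref{thm:2}(i) respectively. We reduce the general case to this one by two operations.

\noindent{\bf Removing a marking.} Multiply $\Gamma^S_{g,n+1}$ by $\pr_{n+1}^*\beta$, and push forward to $\Mbar_{g,n}\times S^n$. By the divisor equation, the result is $2\ell\cdot\Gamma^S_{g,n}$.

\noindent{\bf Lowering the genus.} Pull $\Gamma^S_{g+1,n}$ back along the gluing map
\[\Mbar_{g,n+2}\to\Mbar_{g+1,n}\,.\]
By the splitting property of the reduced class~\cite[Sec.~7]{MPT10}, we obtain the push-forward to $\Mbar_{g,n+2}\times S^n$ of
\[(\ev_{n+1}\times\ev_{n+2})^*[\text{diagonal}]\cap[\Mbar_{g,n+2}(S,\beta)]^{red}\,.\]
Now forget the last two markings. On the moduli space of stable maps this is flat and proper of relative dimension two. The diagonal class has degree $\langle\beta,\beta\rangle$ on its fibers. The result is again $2\ell\cdot\Gamma^S_{g,n}$.

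Both operations take sums of exterior products to sums of exterior products. Starting from any $g\geq1$ and $n\geq15$, they lead to a non-zero multiple of $\Gamma^S_{1,15}$. This proves Theorem~\ref{thm:1}.

The same identities hold in a family, with $\beta$ replaced by a rational divisor class on $\CX$ which restricts to it. Both operations preserve the parity of the K\"unneth degree on the moduli space of curves. This proves Theorem~\ref{thm:2}(iii).
\end{proof}

\begin{thebibliography}{MPT10}

\bibitem[Be99]{Be99} A.~Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. \textbf{97} (1999).

\bibitem[BeL19]{BL19} N.~Bergeron and Z.~Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{168} (2019). Numbering as in arXiv:1703.04733.

\bibitem[Bes98]{Bes98} A.~Besser, \emph{Elliptic fibrations of K3 surfaces and QM Kummer surfaces}, Math. Z. \textbf{228} (1998).

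\bibitem[BrL00]{BL00} J.~Bryan and N.~C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[Bu19]{Bu19} T.-H. Buelles, \emph{Gromov--Witten classes of K3 surfaces}, arXiv:1912.00389.

\bibitem[CF06]{CF06} C.~Consani and C.~Faber, \emph{On the cusp form motives in genus 1 and level 1}, Adv. Stud. Pure Math. \textbf{45} (2006).

\bibitem[De71]{De71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[FP05]{FP05} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005).

\bibitem[FP13]{FP13} C.~Faber and R.~Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of Moduli, Vol.~I, 2013.

\bibitem[GP99]{GP99} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

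\bibitem[GP03]{GP03} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003).

\bibitem[GG03]{GG03} M.~Green and P.~Griffiths, \emph{An interesting 0-cycle}, Duke Math. J. \textbf{119} (2003).

\bibitem[Hu16]{Hu16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Lo88]{Lo88} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. \textbf{67} (1988).

\bibitem[MPT10]{MPT10} D.~Maulik, R.~Pandharipande and R.~P. Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. \textbf{3} (2010).

\bibitem[MR25]{MR25} D.~Maulik and D.~Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem[Ob26]{Ob26} G.~Oberdieck, \emph{Gromov--Witten theory of abelian varieties in families and modular forms}, arXiv:2608.16737.

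\bibitem[PS20]{PS20} R.~Pandharipande and J.~Schmitt, \emph{Zero cycles on the moduli space of curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[PY20]{PY20} R.~Pandharipande and Q.~Yin, \emph{Relations in the tautological ring of the moduli space of K3 surfaces}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[PeS12]{PeS12} C.~Peters and M.~Saito, \emph{Lowest weights in cohomology of variations of Hodge structure}, Nagoya Math. J. \textbf{206} (2012).

\bibitem[SS90]{SS90} L.~Saper and M.~Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. \textbf{132} (1990).

\bibitem[SB23]{SB23} N.~I. Shepherd-Barron, \emph{Generic Torelli and local Schottky theorems for Jacobian elliptic surfaces}, Compos. Math. \textbf{159} (2023).

\bibitem[Si04]{Si04} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, Frobenius manifolds, Vieweg, 2004; arXiv:math/0509076.

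\bibitem[VZ84]{VZ84} D.~Vogan and G.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984).

\bibitem[Vo03]{Vo03} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem[YZ96]{YZ96} S.-T. Yau and E.~Zaslow, \emph{BPS states, string duality, and nodal curves on K3}, Nuclear Phys. B \textbf{471} (1996).

\end{thebibliography}

\end{document}
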